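\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[thm]{Question}

\newcommand{\CM}{\mathbb{C}}
\newcommand{\FM}{\mathbb{F}}
\newcommand{\PM}{\mathbb{P}}
\newcommand{\QM}{\mathbb{Q}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\underline}
\newcommand{\ic}{\mathbf{IC}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\co}{co}

\title[Line bundles and torsion]{Line bundles and torsion in the intersection cohomology of Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

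\begin{abstract}
We give a short proof of Williamson's theorem that certain integers from
Schubert calculus obstruct the decomposition theorem for Bott--Samelson
resolutions. Linear algebra shows that, over a normal slice, his
resolution is a direct sum of line bundles, and the integer is the
product of their Chern classes. A calculation with linear forms in five
variables then shows that the torsion primes in the local intersection
cohomology of Schubert varieties grow exponentially with the rank.
\end{abstract}

\maketitle

\section{Introduction}

The rational intersection cohomology of a complex projective variety $X$
behaves much like the cohomology of a smooth one, and the decomposition
theorem \cite{BBD} lets us extract it from a resolution. Integral
coefficients are another matter. Poincar\'e duality can fail \cite{GM},
and so can the decomposition theorem modulo a prime. Both failures are
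related to torsion in the stalks and costalks of the intersection
cohomology complex $\ic(X,\ZM)$.

Say that a prime $p$ \emph{occurs in rank $N$} if, for some Schubert
variety $X$ in the flag variety of $GL_N(\CM)$, a stalk or costalk of
$\ic(X,\ZM)$ has $p$-torsion.

\begin{question}
How large can a prime occurring in rank $N$ be?
\end{question}

Through work of Soergel \cite{S}, this question bears on Lusztig's
character formula for algebraic groups. Braden found that $2$ occurs in
rank $8$ \cite[Appendix]{WB}, and Polo that $p$ occurs in rank $4p$.
Williamson \cite{W1,W2} then proved that the growth is at least
exponential. We reprove his result in the following form.

\begin{thm}\label{thm:growth}
Every prime $p<2^{\lfloor N/12\rfloor}$ occurs in rank $N$. In
particular, if $N\ge 24$ then some prime greater than $2^{N/12-2}$ occurs
in rank $N$.
\end{thm}

The earlier proofs of exponential growth are as follows.
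\begin{enumerate}
\item In \cite{W1}, which builds on \cite{HW}, Soergel bimodules are used
to realise certain integers $C$ as intersection forms. An appendix by
Kontorovich, McNamara and Williamson finds exponentially large primes
among them, using the work of Bourgain and Kontorovich on Zaremba's
conjecture \cite{BK}.
\item In \cite{W2} the intersection forms are computed geometrically, by
means of subexpressions, Bia{\l}ynicki-Birula cells and localisation in
equivariant cohomology. The number theory is the same.
\item Goertzen, Lacabanne, Tubbenhauer and Vaz
\cite[Theorem 1C.1]{GLTV} have recently shown that each prime $p$ occurs
in rank $O(\log p)$. They encode a binary expansion in an
$\mathfrak{sl}_3$ web, compute a pairing of foams, and transport the
result to the flag variety. So Theorem \ref{thm:growth} is known up to
the constant, and \cite{GLTV} gives finer information about its examples
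than we do about ours.
\end{enumerate}

What we offer is a simpler proof, both of exponential growth and of the
main theorem of \cite{W2}. There are three simplifications.
\begin{enumerate}
\item We write down the whole preimage of a normal slice (Proposition
\ref{prop:slice}). This gives the fibre and its normal bundle at once,
and no torus action or equivariant cohomology is needed.
\item We deduce the failure of the decomposition theorem directly from
the Thom isomorphism, for composite as well as prime moduli (Proposition
\ref{prop:criterion}).
\item We show that, up to sign, every positive even integer is one of
Williamson's integers $C$, in logarithmic rank (Lemma \ref{lem:binary}).
This half-page calculation replaces the number theory of \cite{W1} and
requires no webs or foams.
\end{enumerate}

\subsection{Main theorem}
The symmetric group $S_n$, with simple transpositions
$s_1,\dots,s_{n-1}$, permutes the variables of $R=\ZM[\e_1,\dots,\e_n]$.
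Put $\partial_i g=(g-s_ig)/(\e_i-\e_{i+1})$, and let $\partial_w$ be the
composite of these operators along a reduced expression for $w$. Choose
$w_1,\dots,w_m\in S_n$ and $a_1,\dots,a_m\ge0$ with
$\sum\ell(w_i)=\sum a_i=:a$. Then
\begin{equation}\label{eq:C}
C=\partial_{w_m}(\e_n^{a_m}\partial_{w_{m-1}}(\e_n^{a_{m-1}}\cdots
\partial_{w_1}(\e_n^{a_1})\cdots))
\end{equation}
has degree zero, so it is an integer.

Set $N=n+a$ and $G=GL_N(\CM)$. Let $B$ be the group of upper triangular
matrices, and $P=P_M\supset B$ the parabolic subgroup of type
$M=\{1,\dots,n-1\}$. Let $w_I$ be the longest element of
$S_n\times S_a\subset S_N$, the parabolic subgroup of type
$I=\{1,\dots,N-1\}\setminus\{n\}$.

\begin{thm}[{Williamson \cite[Main theorem]{W2}}]\label{thm:main}
If $C\neq0$, there are a Schubert variety $X\subset G/P$ and a
Bott--Samelson resolution $f:\widetilde X\to X$ with the following
properties.
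\begin{enumerate}
\item The intersection form of $f$ at $w_I$ is the $1\times1$ matrix
$(C)$.
\item For each divisor $q>1$ of $C$, the complex
$Rf_*(\ZM/q\ZM)_{\widetilde X}$ is not a direct sum of shifted
intersection cohomology sheaves. The failure takes place at $w_I$: the
stalk there is non-zero in degree $2a$, but no summand which is a shifted
intersection cohomology sheaf contributes to it in that degree.
\end{enumerate}
\end{thm}

The coefficient ring $\ZM/C\ZM$ of \cite{W2} is the case $q=|C|$. As in
\cite[\S3]{W2}, the zero ring is excluded.

\subsection{Acknowledgements}
The variety $X$, its resolution and the plan of computing an Euler number
are Williamson's \cite{W1,W2}, and expressions like \eqref{eq:C} come
from his work with He \cite{HW}. Iterating operators of degree zero to
produce large values of $C$ is also an idea of \cite[\S6]{W1}. Binary
expansions were used to prescribe torsion in \cite{GLTV}. Other slices
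have been resolved by explicit vector bundles; see McNamara \cite{Mc},
who extends examples of Kashiwara--Saito and Polo. Lemma \ref{lem:even},
its use to lift endomorphisms, and the argument for Corollary
\ref{cor:torsion} belong to the theory of parity sheaves \cite{S,JMW}.
Formula \eqref{eq:push} is classical \cite{BGG,D}.

\section{Notation}\label{sec:not}

\emph{Flags:} Varieties are complex and carry the classical topology, and
dimensions are complex. We write $\CM^i\subset\CM^N$ for the span of the
first $i$ coordinate vectors. These subspaces form the \emph{standard
flag}. A subscript on a member of a flag is its dimension. Thus $G/P$
consists of the flags $V_n\subset V_{n+1}\subset\dots\subset V_N=\CM^N$.
Its Schubert cells are $X_y=ByP/P$, with inclusions $\iota_y$.

\emph{Sheaves:} Complexes are bounded and constructible with respect to
the Schubert cells. An intersection cohomology sheaf $\GC$ with support
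$\overline X_y$ is the unique extension to $\overline X_y$ of a local
system on $X_y$, placed in degree $-\dim X_y$, such that for every other
cell $X_z$
\begin{equation}\label{eq:ic}
\HC^d(\iota_z^*\GC)=0\ \text{ for } d\ge-\dim X_z,\qquad
\HC^d(\iota_z^!\GC)=0\ \text{ for } d\le-\dim X_z .
\end{equation}

\emph{Bott--Samelson varieties:} For a word
$\un x=s_{i_1}\cdots s_{i_l}$, a point of $BS(\un x)$ is a sequence of
$l+1$ complete flags which starts at the standard flag, and in which the
$r$th step alters at most the subspace of dimension $i_r$ (see
\cite{D,Ma}). This variety is a tower of $\PM^1$-bundles over a point.
The last flag gives a $B$-equivariant map $f:BS(\un x)\to G/P$. If
$\un x$ is reduced and its product $x$ is shortest in $xS_n$, then $f$ is
a resolution of $\overline X_x$.

\section{What has to be shown}\label{sec:what}

Here we reduce both theorems to statements about Euler numbers. Let
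$f:\widetilde X\to X\subset G/P$ be any Bott--Samelson resolution. Put
$K_\Lambda=Rf_*\Lambda_{\widetilde X}$ and $K=K_\ZM$. Call a complex
$\GC$ \emph{even} if the cohomology sheaves of all $\iota_y^*\GC$ and
$\iota_y^!\GC$ are free and vanish in odd degrees. We recall a standard
fact.

\begin{lem}\label{lem:even}
The complex $K$ is even, and $\Hom(K,K[1])=0$.
\end{lem}

\begin{proof}
Let $\pi$ be the projection from $G/B$ to a partial flag variety. The
Schubert cells cut each fibre of $\pi$ into affine spaces. So $R\pi_*$,
like $\pi^*$, preserves the property of having free stalks concentrated
in even degrees. As $K$ is obtained from a skyscraper sheaf by such
functors, it has this property. The Verdier dual of $K$ is
$K[2\dim\widetilde X]$, so $K$ is even. On the contractible cell $X_y$,
both $\iota_y^*K$ and $\iota_y^!K$ are then sums of even shifts of $\ZM$,
whence $\Hom(\iota_y^*K,\iota_y^!K[1])=0$. Filtering by cells gives the
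second claim.
\end{proof}

Now fix a cell $X_w$ and make the following assumption.
\begin{itemize}
\item[$(*)$] There are an open set $\Omega\subset G/P$ containing $X_w$
as a closed subset, a smooth connected projective variety $F$ of
dimension $a$, and a vector bundle $Y$ of rank $a$ with zero section $F$,
such that
\[
(f^{-1}(\Omega),\,f^{-1}(X_w))\cong(X_w\times Y,\,X_w\times F).
\]
Moreover, the Euler number $e(Y)=\int_F c_a(Y)$ is non-zero.
\end{itemize}

\begin{prop}\label{prop:criterion}
Assume $(*)$, and let $\Lambda=\ZM/q\ZM$ where $q>1$ divides $e(Y)$. Then
$\HC^{2a}(K_\Lambda)_w\cong\Lambda$, whereas $\HC^{2a}(\GC)_w=0$ for
every direct summand $\GC$ of $K_\Lambda$ which is a shifted intersection
cohomology sheaf. In particular, $K_\Lambda$ is not a direct sum of such
complexes.
\end{prop}

\begin{proof}
For any complex $\GC$ there is a natural map
\[
\kappa:\ \co(\GC):=H^{2a}(X_w,\iota_w^!\GC)\longrightarrow
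\st(\GC):=H^{2a}(X_w,\iota_w^*\GC).
\]
As $X_w$ is contractible, these groups are the stalks at $w$ of
$\HC^{2a}(\iota_w^!\GC)$ and $\HC^{2a}(\GC)$. Base change, $(*)$ and the
Thom isomorphism give
\[
\co(K)=H^{2a}(Y,Y\setminus F;\ZM)=\ZM,\qquad
\st(K)=H^{2a}(F;\ZM)=\ZM .
\]
Here $\kappa$ is multiplication by $e(Y)$, since the Thom class restricts
to the Euler class. The same holds over $\Lambda$, and the natural map
$r:K\to K_\Lambda$ induces reduction modulo $q$ on both groups.

We claim that any endomorphism $\theta$ of $K_\Lambda$ acts on
$\co(K_\Lambda)$ and $\st(K_\Lambda)$ by the same scalar. Consider the
distinguished triangle
\[
K\xrightarrow{\ q\ }K\xrightarrow{\ r\ }K_\Lambda\longrightarrow K[1].
\]
Since $\Hom(K,K[1])=0$, we have $\theta r=r\tilde\theta$ for some
endomorphism $\tilde\theta$ of $K$. It acts on $\co(K)$ and $\st(K)$ by
integers $b$ and $b'$, and naturality of $\kappa$ gives $e(Y)b=b'e(Y)$.
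Hence $b=b'$, and the claim follows by reduction modulo $q$.

Suppose that a summand $\GC$ as in the statement has $\st(\GC)\ne0$.
Applying the claim to the projector onto $\GC$, we get $\co(\GC)\neq0$.
By \eqref{eq:ic}, the complexes $\iota_w^*\GC$ and $\iota_w^!\GC$ can
have cohomology in a common degree only if $X_w$ is the open cell in the
support of $\GC$. In that case $\kappa:\co(\GC)\to\st(\GC)$ is an
isomorphism. This is impossible, because $\kappa=e(Y)=0$ on
$\co(K_\Lambda)$.
\end{proof}

To pass to integral torsion we quote two general results. They are not
used for Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] Each $\ic(\overline X_y,\QM)$ is a shift of an even complex
\cite{KL}.
\item[(b)] Over a field, an even complex is a direct sum of
indecomposable ones. Each of these has a Schubert variety as its support,
and is determined up to shift by that support \cite[Theorem 2.12]{JMW}.
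\end{enumerate}

\begin{cor}\label{cor:torsion}
Assume $(*)$. Then every prime $p$ dividing $e(Y)$ occurs in rank $N$.
\end{cor}

\begin{proof}
Suppose that no $\ic(\overline X_y,\ZM)$ with $X_y\subset X$ has
$p$-torsion in a stalk or costalk. Then the stalks and costalks of
$\GC_y=\ic(\overline X_y,\ZM)\otimes^L\FM_p$ have the same graded
dimensions as those of $\ic(\overline X_y,\QM)$. By \eqref{eq:ic},
$\GC_y$ is the indecomposable complex $\ic(\overline X_y,\FM_p)$, and by
(a) it is even up to shift. By (b), the even complex
$K_{\FM_p}=K\otimes^L\FM_p$ is a sum of shifts of the $\GC_y$. This
contradicts Proposition \ref{prop:criterion}, so there is $p$-torsion on
$G/P$. Pullback along the smooth map $G/B\to G/P$ preserves intersection
cohomology complexes and their stalks and costalks, up to shift.
\end{proof}

\section{The reduced expression}\label{sec:word}

Fix an expression \eqref{eq:C} with $C\ne0$. We need one fact about
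permutations: the shortest representatives of the cosets in $S_d/S_{d-1}$
have the reduced expressions
\begin{equation}\label{eq:cosets}
s_ks_{k+1}\cdots s_{d-1}\qquad(1\le k\le d),
\end{equation}
where $k=d$ gives the empty word.

\begin{lem}\label{lem:normal}
There are $k_1,\dots,k_a\in\{1,\dots,n\}$ such that the words
$\un u_j=s_{k_j}\cdots s_{n-1}$ have total length $a$, and their products
$u_j$ satisfy
\begin{equation}\label{eq:normal}
C=\partial_{u_1}(\e_n\partial_{u_2}(\e_n\cdots
\partial_{u_a}(\e_n)\cdots)).
\end{equation}
\end{lem}

\begin{proof}
A product $\partial_u\partial_v$ is either $\partial_{uv}$ or zero. So we
can write $C$ as the value at $1$ of an operator
$\partial_{u_1}\e_n\cdots\partial_{u_a}\e_n\partial_{u_{a+1}}$ with
$u_j\in S_n$. For $j=1,\dots,a$ in turn, factor
$u_j=(s_{k_j}\cdots s_{n-1})v$ with $v\in S_{n-1}$, commute $\partial_v$
past $\e_n$, and absorb it into $\partial_{u_{j+1}}$. Since $C$ is a
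non-zero constant, we end with $u_{a+1}=\id$ and $\sum\ell(u_j)=a$.
\end{proof}

Prolong each $\un u_j$ to a word for $S_N$, and concatenate:
\[
\un c_j=s_{k_j}s_{k_j+1}\cdots s_{N-j},\qquad
\un x=\un c_1\un c_2\cdots\un c_a .
\]
By \eqref{eq:cosets}, $c_j$ is shortest in $c_jS_{N-j}$. For $v\in S_n$
we have $c_{j+1}\cdots c_av\in S_{N-j}$, and therefore
$\ell(xv)=\sum\ell(c_j)+\ell(v)$. Thus $\un x$ is reduced, $x$ is
shortest in $xS_n$, and
\[
f:\widetilde X:=BS(\un x)\longrightarrow X:=\overline X_x\subset G/P
\]
is a resolution.

\section{Geometry over the slice}\label{sec:geometry}

The block $\un c_j$ moves the subspaces of dimensions
$k_j,k_j+1,\dots,N-j$ once each, in that order. Later blocks move only
subspaces of dimension less than $N-j$. Recording the flag after each
block, we identify $\widetilde X$ with the variety of tuples of flags
\[
V^j=(V^j_0\subset V^j_1\subset\dots\subset V^j_{N-j})\qquad(0\le j\le a)
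\]
in $\CM^N$ such that $V^0$ is standard and, for $j\ge1$,
\begin{equation}\label{eq:big}
V^j_i=V^{j-1}_i\quad(i<k_j),\qquad
V^j_i\subset V^{j-1}_{i+1}\quad(i\le N-j).
\end{equation}
The map $f$ sends such a tuple to
$(V^a_n\subset V^{a-1}_{n+1}\subset\dots\subset V^0_N)$.

In the same way, the Bott--Samelson variety
$F:=BS(\un u_1\cdots\un u_a)$ for $GL_n(\CM)$ consists of the tuples
$E=(E^0,\dots,E^a)$ of complete flags in $\CM^n$ such that $E^0$ is
standard and, for $j\ge1$,
\begin{equation}\label{eq:small}
E^j_i=E^{j-1}_i\quad(i<k_j),\qquad
E^j_i\subset E^{j-1}_{i+1}\quad(i<n).
\end{equation}
It has dimension $a$. Let $L_j=(\CM^n/E^j_{n-1})^*$, a line bundle on
$F$, and put
\[
Y:=L_1\oplus\dots\oplus L_a
=\{(E,\varphi_1,\dots,\varphi_a)\mid
\varphi_j\in(\CM^n)^*\text{ vanishes on }E^j_{n-1}\}.
\]

Next we describe the slice. Write $\CM^N=\CM^n\oplus A$, where $A$ is
spanned by the last $a$ coordinate vectors and has coordinates
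$y_1,\dots,y_a$. A tuple $\varphi=(\varphi_1,\dots,\varphi_a)$ of linear
forms on $\CM^n$ determines a point $V(\varphi)\in G/P$ by
\[
V_{N-j}(\varphi)=\{(v,y)\mid y_1=\varphi_1(v),\dots,y_j=\varphi_j(v)\}
\qquad(0\le j\le a).
\]
These points form an affine space $S\subset G/P$, with origin
$V(0)=w_IP/P$.

\begin{prop}\label{prop:slice}
There is an isomorphism $f^{-1}(S)\cong Y$ under which $f$ becomes
$(E,\varphi)\mapsto V(\varphi)$. In particular, the fibre over $w_I$ is
the zero section $F$.
\end{prop}

\begin{proof}
Consider a point of $\widetilde X$ over $V(\varphi)$. Iterating
\eqref{eq:big} gives $V^j_i\subset V^0_{i+j}=\CM^{i+j}$. We also have
$V^j_i\subset V^j_{N-j}=V_{N-j}(\varphi)$. For $i\ge n$ the intersection
of these two spaces has dimension $i$, so
\begin{equation}\label{eq:forced}
V^j_i=V_{N-j}(\varphi)\cap\CM^{i+j}\qquad(n\le i\le N-j).
\end{equation}
Conversely, the spaces \eqref{eq:forced} satisfy every condition in
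\eqref{eq:big} with $i\ge n$ (recall that $k_j\le n$). Note that $V^j_n$
is the graph $\Gamma^j$ of
\[
(\varphi_1,\dots,\varphi_j,0,\dots,0):\CM^n\to A .
\]

So a point over $V(\varphi)$ amounts to a complete flag in each
$\Gamma^j$, standard for $j=0$, subject to \eqref{eq:big} for $i<n$.
Projection along $A$ identifies complete flags in $\Gamma^j$ with
complete flags $E^j$ in $\CM^n$. The inclusion in \eqref{eq:big} for
$i=n-1$ reads $V^j_{n-1}\subset\Gamma^{j-1}$, and this says exactly that
$\varphi_j$ vanishes on $E^j_{n-1}$. When it holds, all the spaces in the
remaining conditions for this $j$ lie in $\Gamma^{j-1}$, on which the
projection is injective. Those conditions are then equivalent to
\eqref{eq:small}. We obtain a bijection between $f^{-1}(S)$ and $Y$, and
both it and its inverse are algebraic by construction.
\end{proof}

It remains to check that $S$ is a slice. A flag $V\in G/P$ with
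$V_n\cap A=0$ is the same thing as a linear map $\CM^n\to A$, with graph
$V_n$, together with a complete flag $(V_{n+i}\cap A)_i$ in $A$. It lies
in $S$ precisely when the latter is the reversed coordinate flag. The
group $U\subset B$ of upper unitriangular transformations of $A$ has a
free open orbit through that flag. Hence the action identifies
$U\times S$ with an open set $\Omega\subset G/P$, and $U\times\{V(0)\}$
with $X_{w_I}$. Since $f$ is $U$-equivariant, Proposition
\ref{prop:slice} gives
\begin{equation}\label{eq:product}
(f^{-1}(\Omega),\,f^{-1}(X_{w_I}))\cong
(X_{w_I}\times Y,\,X_{w_I}\times F).
\end{equation}

\section{The Euler number}\label{sec:euler}

\begin{lem}\label{lem:euler}
We have $e(Y)=C$.
\end{lem}

\begin{proof}
Let $D$ be a family of complete flags in $\CM^n$ over a variety $Z$. For
$g\in R$, define $g(D)\in H^*(Z;\ZM)$ by substituting
$c_1((D_i/D_{i-1})^*)$ for $\e_i$. The $\PM^1$-bundle
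$\rho:\PM(D_{i+1}/D_{i-1})\to Z$ carries a family $D'$, in which $D_i$ is
replaced by the tautological subspace. We claim that
\begin{equation}\label{eq:push}
\rho_*\,g(D')=(\partial_ig)(D).
\end{equation}
Write $g=g_0+\e_i\,\partial_ig$; both $g_0$ and $\partial_ig$ are
$s_i$-invariant. An $s_i$-invariant $h$ satisfies $h(D')=\rho^*h(D)$,
because $\e_i+\e_{i+1}$ and $\e_i\e_{i+1}$ give the Chern classes of
$(D_{i+1}/D_{i-1})^*$ for both families. As $\rho_*1=0$ and
$\rho_*\e_i(D')=1$, the projection formula gives \eqref{eq:push}.

Now $c_a(Y)=\prod_j c_1(L_j)=\e_n(E^1)\cdots\e_n(E^a)$. We push this
class down the tower $F$. By \eqref{eq:push}, the $\PM^1$-bundles
belonging to $\un u_j$ take $g(E^j)$ to $(\partial_{u_j}g)(E^{j-1})$,
while the factors $\e_n(E^l)$ with $l<j$ are pulled back from their base.
Doing this for $j=a,\dots,1$ produces the right-hand side of
\eqref{eq:normal}.
\end{proof}

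\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the resolution $f$ of \S\ref{sec:word}. Its intersection form at
$w_I$ is, by definition, the intersection pairing on the homology of the
fibre inside the preimage of a normal slice. By Proposition
\ref{prop:slice} these spaces are $F\subset Y$. Since $F$ is connected
and of half the dimension of $Y$, the only entry is the self-intersection
number of $F$. This is $e(Y)$, which equals $C$ by Lemma \ref{lem:euler}.
We have proved (1). By \eqref{eq:product}, assumption $(*)$ holds at
$w=w_I$, so (2) follows from Proposition \ref{prop:criterion}.
\end{proof}

\section{Exponential growth}

We finish by finding two operators, one which adds and one which doubles.

\begin{lem}\label{lem:binary}
Let $t$ be a positive integer with $r$ binary digits. There is an
expression \eqref{eq:C} with $n=5$, $n+a\le12r$ and $C=\pm2t$.
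\end{lem}

\begin{proof}
Put $x_i=-\e_{6-i}$ and $\delta_i=\partial_{5-i}$. Then $\delta_i$ is the
usual divided difference in $x_i,x_{i+1}$. A non-zero integer obtained
from $1$ by applying the $\delta_i$ and $a$ multiplications by $x_1$ is,
up to sign, of the form \eqref{eq:C}. Set
\[
\omega_i=x_1+\dots+x_i,\qquad Q_k(g)=\delta_k\cdots\delta_1(x_1^kg).
\]
The complete symmetric polynomials satisfy
$\delta_kh_d(x_1,\dots,x_k)=h_{d-1}(x_1,\dots,x_{k+1})$, as one sees by
applying $\delta_k$ to $\prod_{i\le k}(1-x_iz)^{-1}$. Hence $Q_k(1)=1$
and $Q_k(\omega_1)=\omega_{k+1}$. Multiplication by $\omega_i$ commutes
with $\delta_l$ for $l\ne i$. So $Q_k(\omega_i)=\omega_i$ for $i>k$, and
for $k=2,3$
\[
Q_k(\omega_k)=\delta_k(\omega_k\,Q_{k-1}(\omega_1))
=\delta_k(\omega_k^2)=\omega_{k-1}+\omega_{k+1}.
\]
Thus $Q_2$ and $Q_3$ fix $\omega_4$, and
\begin{align*}
Q_2&:\quad\omega_1\mapsto\omega_3,\quad
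\omega_2\mapsto\omega_1+\omega_3,\quad\omega_3\mapsto\omega_3,\\
Q_3&:\quad\omega_1\mapsto\omega_4,\quad
\omega_3\mapsto\omega_2+\omega_4.
\end{align*}
The operators $T_+=Q_3Q_2$ and $T_\times=Q_3Q_2^2$ therefore fix
$\omega_4$, and send $\omega_2$ to $\omega_2+2\omega_4$ and
$2\omega_2+2\omega_4$ respectively. With
$v=T_+Q_1(x_1)=\omega_2+2\omega_4$ we get
\[
T_+v=v+2\omega_4,\qquad T_\times v=2v .
\]
For a product $T$ of copies of $T_+$ and $T_\times$, put
$c(T)=\frac12\delta_4(Tv)$. Since $\delta_4\omega_2=0$ and
$\delta_4\omega_4=1$,
\[
c(\id)=1,\qquad c(TT_+)=c(T)+1,\qquad c(TT_\times)=2c(T).
\]
Reading the binary digits of $t$ from the left, we obtain a product $T$
with $\delta_4(Tv)=2t$ which has $r-1$ factors $T_\times$ and at most
$r-1$ factors $T_+$. The numbers of multiplications by $x_1$ in $v$,
$T_\times$ and $T_+$ are $7$, $7$ and $5$. Hence
$n+a\le5+7+12(r-1)=12r$.
\end{proof}

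\begin{proof}[Proof of Theorem \ref{thm:growth}]
A prime $p<2^{\lfloor N/12\rfloor}$ has at most $N/12$ binary digits.
Lemma \ref{lem:binary} gives an expression with $C=\pm2p$ and $n+a\le N$.
By \eqref{eq:product} and Lemma \ref{lem:euler}, the associated
resolution satisfies $(*)$ with $e(Y)=\pm2p$. So $p$ occurs in rank $n+a$
by Corollary \ref{cor:torsion}. It then occurs in rank $N$, because
Schubert varieties for $GL_{n+a}$ are also Schubert varieties for $GL_N$.
The last assertion follows from Bertrand's postulate.
\end{proof}

\end{document}
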